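\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\mes}{\operatorname{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\PW}{\operatorname{PW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\One}{\mathbf 1}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

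\begin{document}

\title{Spectral measures describing\\ off-white noises on intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary Gaussian generalized process is observed on adjacent
intervals $(-a,0)$ and $(0,b)$. When is the joint law of the two
observations equivalent to the product of their laws? For
$a=b=\infty$ the answer is due to Ibragimov, Solev and Tsirelson. We
give a necessary and sufficient condition for all $a,b\in(0,\infty]$,
with no assumption on the spectral measure. In particular, the
property holds for all finite $a,b$ if and only if the process is
equivalent, on every bounded interval, to one fixed process that has
the property for half-lines.
\end{abstract}

\section*{Introduction}

Off-white noises were introduced by Tsirelson \cite{Ts1} as a source
of continuous tensor products. His construction needs the restrictions
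of the noise to two adjacent \emph{bounded} intervals to become
independent after an equivalent change of measure. In
\cite[Th.~3.2]{Ts2} he described the spectral densities having the
corresponding property for two \emph{half-lines}, by reduction to a
theorem of Ibragimov and Solev \cite[Sect.~IV.4]{IR}. The half-line
property is much more restrictive. For bounded intervals the spectral
measure may have gaps, or be purely atomic, and we know of no earlier
necessary and sufficient condition.

Theorem \ref{main} gives such a condition for every pair of adjacent
intervals. The spectral measure $\nu$ is compared with a density
$w=(1+\la^2)^n e^{\phi}$, where $\phi\in W_2^{1/2}$ and
$\phi'\in L_2$; this density is found simply by smoothing $\nu$. For
two bounded intervals of total length $T$, the Fourier transform $F$
of $\nu/w-1$ must satisfy
\[
\int_{-T}^{T}(T-|t|)\,|F(t)|^2\,dt<\infty\,.
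\]
There is also a finite-dimensional nondegeneracy condition, which can
fail only for the largest such $T$. For a half-line and a bounded
interval, $\nu/w$ must have finite entropy relative to Lebesgue
measure. One consequence is that the densities found in \cite{Ts2}
account, up to equivalence on bounded intervals, for all stationary
Gaussian processes that decompose in the way required in \cite{Ts1}
(Corollary \ref{all}).

The main difficulty is necessity, since at the outset there is no
density to factorize. We show in Sect.~2 that a positive angle between
two short intervals already forces multiplication by $e^{i\xi t}$ to
be polynomially bounded. Averaging over $\xi$ then produces a process
with a finite range of dependence, to which the half-line theorem
applies.

Once $w$ is known, comparing the two processes on an interval is a
classical kind of problem. Proposition \ref{compare} is a variant of
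the equivalence criteria in \cite{Fe2}, \cite[Ch.~III]{IR} and
\cite{So}; see also \cite{Zh}. The closest predecessor of our
result for a half-line and an interval is Izumi's description
\cite[Th.~4.5]{Iz} of Hilbert-Schmidt perturbations of the shift
semigroup. It concerns densities integrable against
$d\la/(1+\la^2)$, and it is stated through growth conditions on the
gap between arithmetic and geometric Poisson means. The same gap
appears in our proof.

\begin{center}\rule{4cm}{0.4pt}\end{center}

Call two closed subspaces of a Hilbert space \emph{quasi-independent}
if the orthogonal projection from one to the other is Hilbert-Schmidt
(HS) and has norm less than $1$; the latter property is called positive
angle. For Gaussian subspaces, quasi-independence means that the joint
law is equivalent to the product of the marginal laws, and also that
the mutual information is finite \cite{Fe1,GY}. If the two subspaces
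also span the whole space, they form a direct sum \emph{in the FHS
sense} of \cite{Ts1,Ts2}. We do not assume that they span; we compute
the codimension of their sum instead. Recall that when the projection
is compact the sum is closed, and the angle is positive if and only if
the intersection is trivial.

\section{Half-lines and reference densities}

Throughout, $\nu\ne0$ is an even positive measure on $\R$ such that
$\int(1+\la^2)^{-m}\,\nu(d\la)<\infty$ for some $m$. These are the
spectral measures of nonzero stationary Gaussian generalized processes
\cite{Ito}. We write $\nu=W\mes+\nu_s$, where $\mes$ is Lebesgue measure
and $\nu_s$ is singular. Put
\[
\hat f(\la)=\int e^{i\la t}f(t)\,dt\,,\qquad
\ip fg_\nu=\int\hat f\,\overline{\hat g}\,d\nu\,,\qquad
\|f\|_\nu^2=\ip ff_\nu\,.
\]
For an open set $I$ let $\D(I)=C_c^\infty(I)$, and let $H_\nu(I)$ be
the closure of $\{\hat f:f\in\D(I)\}$ in $L_2(\nu)$. It is nonzero if
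$I\ne\emptyset$. For $\nu=w\mes$ we use the subscript $w$.

We denote $d/dt$ by $D$, and the space of Fourier transforms of
$L_2(\alpha,\beta)$ by $\PW(\alpha,\beta)$. The \emph{spectrum} of a
function of $\la$ is the support of its inverse Fourier transform. A
sesquilinear form is called HS if its operator is. Finally,
$W_2^{1/2}$ consists of the real functions $\phi$ on $\R$ with
\[
\iint\frac{|\phi(\la)-\phi(\mu)|^2}{|\la-\mu|^2}\,d\la\,d\mu<\infty\,.
\]
For such $\phi$, the functions $e^{\pm\phi}$ are locally integrable.

\begin{definition}
A pair $(a,b)\in(0,\infty]^2$ is \emph{admissible} for $\nu$ if
$H_\nu(-a,0)$ and $H_\nu(0,b)$ are quasi-independent. The codimension
of their sum in $H_\nu(-a,b)$ is then called the \emph{defect}.
\end{definition}

Admissibility persists when $a$ and $b$ decrease. We need two known
results about half-lines. The first is the
Szeg\H o-Kolmogorov-Krein theorem. If
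\begin{equation}\label{szego}
\int\frac{\ln W(\la)}{1+\la^2}\,d\la>-\infty\,,
\end{equation}
and $h$ is the outer function in the upper half-plane with $|h|^2=W$,
then
\begin{equation}\label{past}
H_\nu(-\infty,0)=L_2(\nu_s)\oplus\bar h^{-1}\PW(-\infty,0)\,;
\end{equation}
otherwise $H_\nu(-\infty,0)=L_2(\nu)$. For finite $\nu$ see
\cite[Ch.~4]{DM}. The general case follows by passing to
$(1+\la^2)^{-m}\nu$, since $(1-D)^m$ maps the space of Schwartz
functions supported by $(-\infty,0]$ onto itself.

The second result is \cite[Th.~3.2]{Ts2} when $j=0$, and is implicit in
that paper for all $j$.

\begin{proposition}\label{half}
The pair $(\infty,\infty)$ is admissible if and only if $\nu$ has a
density $|Q(\la)|^2(1+\la^2)^je^{\phi(\la)}$, where $Q$ is a polynomial
with real roots, $j\in\{0,1,\dots\}$ and $\phi\in W_2^{1/2}$. The
defect equals $j$.
\end{proposition}

\begin{proof}
Both half-line spaces contain $L_2(\nu_s)$, so we may assume
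$\nu_s=0$. Transfer $\nu$ to the circle by $z=(\la-i)/(\la+i)$. The two
spaces become the spaces $\mathcal P_0,\mathcal F_0$ of
\cite[Lemma~2.2]{Ts2}. Put $\mathcal F_k=z^k\mathcal F_0$, and let $N$
be the least integer such that $\mathcal P_0$ and $\mathcal F_{N+1}$
are at positive angle. It is shown in \cite[Sect.~1]{Ts2} that
$N\ge-m$, and that for finite $N$ the whole space is the topological
direct sum $\mathcal P_0\oplus\mathcal F_{N+1}$. By
\cite[Prop.~1.8]{Ts2}, such a decomposition holds in the FHS sense if
and only if the density on the circle is $|r|^2e^\phi$, where $\phi$ is
of class $W_2^{1/2}$, and $r$ is rational, with all its finite zeros
and poles on the circle and $N$ more zeros than poles there.

Now $\mathcal P_0,\mathcal F_0$ are at positive angle exactly when
$j=-N-1\ge0$. In that case $\mathcal F_0$ has codimension $j$ in
$\mathcal F_{N+1}$, so the HS property is the same for both. The only
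possible pole is $z=1$, and returning to the line gives the stated
density.
\end{proof}

A positive continuous even function $w$ is \emph{temperate} if
$w(\la+\xi)\le C(1+|\xi|)^rw(\la)$ for some $C,r$. Then
\begin{equation}\label{ratio}
\Big|\frac{w(\la+\xi)}{w(\la)}-1\Big|\le
C(1+|\xi|)^r\,|\ln w(\la+\xi)-\ln w(\la)|\,.
\end{equation}
For temperate $w$ we identify $H_w(\R)$ with the space of tempered
distributions $f$ such that $\hat f\in L_2(w)$. Multiplication by a
test function is bounded on this space, and the usual cut-offs and
mollifications converge in it \cite[Sect.~10.1]{Ho}. Hence, for every
interval $I$,
\[
H_w(I)=\{f\in H_w(\R):\supp f\subset\bar I\}\,.
\]
Indeed, one can cut $f$ off, split it smoothly in two, translate each
part slightly into $I$, and mollify.

A measure $\si$ is \emph{translation bounded} if
$\sup_\la\si([\la,\la+1])<\infty$. If $w$ is temperate, $\nu/w$ is
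translation bounded and $I$ is bounded, then
\begin{equation}\label{upper}
\|f\|_\nu\le C_I\|f\|_w\quad\text{for }f\in H_w(I)\,.
\end{equation}
To see this, take a test function $\chi$ equal to $1$ near $\bar I$.
Then $|\hat f|^2\le C|\hat f|^2*|\hat\chi|$, while
$\int|\hat\chi(\la-\mu)|\,\nu(d\la)\le Cw(\mu)$. Thus $f\mapsto\hat f$
defines a bounded operator with dense range,
\[
R:H_w(I)\to H_\nu(I)\,.
\]

\begin{definition}
A \emph{reference density of order} $n\in\{0,1,\dots\}$ is an even
function $w(\la)=(1+\la^2)^ne^{\phi(\la)}$, where $\phi\in W_2^{1/2}$
is locally absolutely continuous and $\phi'\in L_2(\R)$. The set of
these functions is denoted by $\W_n$.
\end{definition}

\begin{lemma}\label{split}
Let $w\in\W_n$.

(a) The function $w$ is temperate, $w(\la)=|\la|^{2n+o(1)}$ at
infinity, and $H_w(\R)\subset C^{n-1}(\R)$ if $n\ge1$.

(b) If $-\infty\le\alpha<x<\beta\le\infty$, then $H_w(\alpha,x)$ and
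$H_w(x,\beta)$ are quasi-independent. Their sum has codimension $n$ in
$H_w(\alpha,\beta)$, and consists of those $f$ for which
$f^{(j)}(x)=0$, $0\le j<n$.
\end{lemma}

\begin{proof}
(a) Write $\phi'=\hat u$. Then $\int|u(t)|^2(1+1/|t|)\,dt<\infty$, and
the Cauchy-Schwarz inequality gives
\[
|\phi(\la)-\phi(\mu)|^2\le
C\int\frac{|e^{i\la t}-e^{i\mu t}|^2}{t^2+|t|}\,dt
\le C\ln(2+|\la-\mu|)\,.
\]
The first two claims follow. So does $\int(1+\la^2)^{n-1}w^{-1}\,d\la
<\infty$, which gives the third.

(b) For the whole line use Proposition \ref{half}: the $n$ functionals
$f\mapsto f^{(j)}(x)$ are bounded, independent, and vanish on the sum.
If $f$ is supported by $[\alpha,\beta]$ then so are its two components,
which gives the general case.
\end{proof}

\section{Positive angle and smoothing}

\begin{proposition}\label{modul}
Let $H_\nu(-c,0)$ and $H_\nu(0,c)$ be at positive angle for some
$c\in(0,\infty)$. Then there are an open interval $J$ with
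$0\in J\subset(-c,c)$ and constants $C,r$ such that
\[
\|e^{i\xi t}f\|_\nu\le C(1+|\xi|)^r\|f\|_\nu
\quad\text{for all }f\in\D(J),\ \xi\in\R\,.
\]
\end{proposition}

\begin{proof}
First, the functional $\Theta(f)=\int e^tf(t)\,dt$ is bounded on
$\D(-c,0)$ with respect to $\|\cdot\|_\nu$. (This is the usual argument
for Krein's alternative.) Otherwise its kernel, which is
$(1+D)\D(-c,0)$, is dense. Then $H_\nu(-c,0)$ is invariant under
multiplication by $(1-i\la)^{-1}$, hence by all the functions
\[
\frac{l!}{(1-i\la)^{l+1}}=\int_0^\infty s^le^{-s}e^{i\la s}\,ds\,,
\qquad l=0,1,\dots
\]
By uniqueness for the Laplace transform it is invariant under
$e^{i\la s}$ for $s>0$. So it contains $H_\nu(0,c)$, a contradiction.
By translation, $\Theta$ is bounded on every interval of length $c$.

Second, we study the seminorm
\[
[f]=\|(1+D)f\|_\nu=\|f\|_{\nu_1}\,,\qquad\nu_1=(1+\la^2)\nu\,.
\]
Since the angle is positive, some $\|\cdot\|_\nu$-bounded functional
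$U$ on $\D(-c,c)$ equals $\Theta$ on $\D(-c,0)$ and vanishes on
$\D(0,c)$. Being a distribution, it has the form
$U(f)=\int_{-c}^0e^tf\,dt+q(D)f(0)$ with a polynomial $q$. Therefore
\[
U\big((1+D)f\big)=p(D)f(0)\,,\qquad p(x)=1+(1+x)q(x)\not\equiv0\,.
\]
Consider all nonzero polynomials $p$ such that $f\mapsto p(D)f(0)$ is
$[\,\cdot\,]$-bounded on test functions supported by some neighborhood
of $0$. We have just found one. Their degrees are bounded, because
$\nu_1$ has polynomial growth. Choose one of the greatest degree,
$k-1$, and decrease $c$ so that the neighborhood is $(-c,c)$.

Put $I=(-c/2,c/2)$. By translation, $\sup|p(D)f|\le C[f]$ for
$f\in\D(I)$. Solving the differential equation from the left endpoint
we get
\begin{equation}\label{sup}
\sup|f^{(j)}|\le C[f]\quad\text{for }f\in\D(I),\ 0\le j<k\,.
\end{equation}

Third, we cut test functions at a point. Let $J=(-c/4,c/4)$, and take
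$\beta_j\in\D(J)$ equal to $t^j/j!$ near $0$. For $f\in\D(J)$ and
$x\in J$ put
\[
f_x(t)=f(t)-\sum_{j<k}f^{(j)}(x)\beta_j(t-x)\,.
\]
Then $f_x\in\D(I)$ and $[f_x]\le C[f]$. By maximality of $k$, a
$[\,\cdot\,]$-bounded functional on $\D(I)$ that vanishes on
$\D(I\setminus\{x\})$ involves only derivatives of order less than $k$
at $x$. So it vanishes on $f_x$. By the Hahn-Banach theorem,
$[f_x-u_l-v_l]\to0$ for some $u_l,v_l\in\D(I)$ supported to the left
and to the right of $x$, respectively. The positive angle gives
$[v_l]\le C[u_l+v_l]$. By \eqref{sup}, $v_l\to\One_{t>x}f_x$ uniformly,
so the Fourier transforms converge pointwise. Fatou's lemma yields
\begin{equation}\label{cut}
\|\One_{t>x}f_x\|_{\nu_1}\le C[f]\,,
\end{equation}
with $C$ independent of $x$.

Fourth, we build the exponential out of cuts:
\[
e^{i\xi t}f(t)=e^{-i\xi c/4}f(t)
+i\xi\int_Je^{i\xi x}\One_{t>x}f(t)\,dx\,.
\]
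Substitute the definition of $f_x$, put $\gamma_j=\One_{t>0}\beta_j$,
and take Fourier transforms. We get
\[
\hat f(\la+\xi)=G(\la)+i\xi\sum_{j<k}\hat\gamma_j(\la)
\big(-i(\la+\xi)\big)^j\hat f(\la+\xi)\,,
\]
where $\|G\|_{L_2(\nu_1)}\le C(1+|\xi|)[f]$ by \eqref{cut}. Since
$|\hat\gamma_j(\la)|\le C(1+|\la|)^{-j-1}$, the coefficient of
$\hat f(\la+\xi)$ on the right is at most $C_1(1+|\xi|)^k/(1+|\la|)$ in
absolute value. Hence $|\hat f(\la+\xi)|\le2|G(\la)|$ for
$|\la|\ge2C_1(1+|\xi|)^k$. The remaining $\la$ form a set whose
$\nu_1$-measure is polynomially bounded in $\xi$, and there
$|\hat f(\la+\xi)|\le C[f]$ by \eqref{sup}. Thus, for some $r_1$,
\[
[e^{i\xi t}f]\le C(1+|\xi|)^{r_1}[f]\quad\text{for }f\in\D(J)\,.
\]

Finally, fix $f_0\in\D(J)$ with $\Theta(f_0)=1$. Every $f\in\D(J)$ is
$(1+D)g+\Theta(f)f_0$, where $g\in\D(J)$ and
$[g]+|\Theta(f)|\le C\|f\|_\nu$. We have
\[
\|e^{i\xi t}(1+D)g\|_\nu=\|(1+D-i\xi)(e^{i\xi t}g)\|_\nu
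\le(1+|\xi|)\,[e^{i\xi t}g]\,,
\]
and $\|e^{i\xi t}f_0\|_\nu\le C(1+|\xi|)^m$. The proposition follows.
\end{proof}

A \emph{smoothing kernel} is a strictly positive even Schwartz function
$\rho$ with integral $1$ and compact spectrum. The spectrum can be made
arbitrarily small: convolve $|\hat f|^2$, for a real test function
$f\ne0$ of small support, with a Gaussian density, and normalize. Since
$\rho>0$, the measure $\nu/(\nu*\rho)$ is always translation bounded.

\begin{proposition}\label{smooth}
If some pair is admissible for $\nu$, then $\nu*\rho\in\W_n$ for some
smoothing kernel $\rho$ and some $n$.
\end{proposition}

\begin{proof}
Take a finite admissible pair $(c,c)$ and $J$ as in Proposition
\ref{modul}. Let $\rho$ have spectrum in $[-\eps,\eps]\subset J$, and
put $w=\nu*\rho$. Then
\begin{equation}\label{aver}
\ip fg_w=\int\ip{e^{i\xi t}f}{e^{i\xi t}g}_\nu\,\rho(\xi)\,d\xi\,.
\end{equation}
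By Proposition \ref{modul}, $\|\cdot\|_w$ and $\|\cdot\|_\nu$ are
equivalent on $\D(J)$; for the lower bound use only $|\xi|\le1$.

We show that $w$ is temperate. Fix $f_0\in\D(J)$ with
$\hat f_0(0)\ne0$, and let
\[
v(\la)=\|e^{-i\la t}f_0\|_\nu^2=\int|\hat f_0(\mu-\la)|^2\,\nu(d\mu)\,.
\]
Proposition \ref{modul} gives $v(\la+\xi)\le C(1+|\xi|)^{2r}v(\la)$.
Consequently
\[
\nu([\la+l,\la+l+1])\le C(1+|l|)^{2r}v(\la)\quad\text{for }l\in\Z\,,
\]
and so $w\le Cv$. The same estimate shows that, for a large $\Lambda$
independent of $\la$, the region $|\mu-\la|>\Lambda$ contributes at
most half of $v(\la)$. Hence
$v(\la)\le C\nu([\la-\Lambda,\la+\Lambda])\le Cw(\la)$. Thus $w$ is
comparable to $v$, and is temperate.

Next we show that $(\infty,\infty)$ is admissible for $w$. Take
$\chi\in\D(J)$ equal to $1$ near $[-\eps,\eps]$. Let
$f_-\in\D(-\infty,0)$, $f_+\in\D(0,\infty)$ and $f=f_-+f_+$. Test
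functions whose supports are more than $\eps$ apart are
$w$-orthogonal. Therefore $\|(1-\chi)f_\pm\|_w\le\|(1-\chi)f\|_w$.
Also $\|\chi f_\pm\|_w\le C\|\chi f\|_w$, by the equivalence of norms
on $\D(J)$. So $\|f_\pm\|_w\le C\|f\|_w$, and the angle is positive.
Further,
\[
\ip{f_-}{f_+}_w=\ip{\chi f_-}{\chi f_+}_w
=\int\ip{e^{i\xi t}\chi f_-}{e^{i\xi t}\chi f_+}_\nu\,\rho(\xi)\,d\xi\,.
\]
Here $\|e^{i\xi t}\chi f_\pm\|_\nu\le C(1+|\xi|)^r\|f_\pm\|_w$. So the
form under the integral sign has HS norm at most $C(1+|\xi|)^{2r}$ on
$H_w(-\infty,0)\times H_w(0,\infty)$, and its average is HS.

Proposition \ref{half} now gives $w=|Q|^2(1+\la^2)^ne^\phi$. Since $w$
is positive and continuous while $e^\phi$ is locally integrable, $Q$
has no roots, and we may take $Q=1$.

It remains to check that $w'/w\in L_2$. The spectrum of $w$ is compact,
so $w=w*\kappa$ for a Schwartz function $\kappa$, and
\[
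\frac{w'(\la)}{w(\la)}
=\int\Big(\frac{w(\la-\xi)}{w(\la)}-1\Big)\kappa'(\xi)\,d\xi\,.
\]
As $\phi\in W_2^{1/2}$, we have
$\|\phi(\cdot-\xi)-\phi\|_{L_2}\le C|\xi|^{1/2}$. The corresponding
norm for $\ln(1+\la^2)$ is at most $C|\xi|$. Now apply \eqref{ratio}
and Minkowski's inequality.
\end{proof}

\section{Comparison with a reference density}

Given $w\in\W_n$, put
\[
\si=\nu/w=V\mes+\si_s\,,\qquad V=W/w\,,
\]
and define the tempered distribution $F$ by $\hat F=\si-\mes$. We
consider two conditions. The first, for $0<T<\infty$, is that $F$
coincides on $(-T,T)$ with a function satisfying
\begin{equation}\label{FT}
\int_{-T}^{T}(T-|t|)\,|F(t)|^2\,dt<\infty\,.
\end{equation}
The second is
\begin{equation}\label{ent}
\Ent(\si):=\int(V-1-\ln V)\,d\la+\si_s(\R)<\infty\,.
\end{equation}
Under \eqref{ent}, both $V-1$ and $\ln V$ belong to $L_1+L_2$. So
\eqref{ent} implies \eqref{szego}, and \eqref{FT} for all $T$.

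Denote by $\A$ the space of continuous functions $\eta$ such that
$\sum_{k\in\Z}\max_{[k,k+1]}|\eta|^2<\infty$. It contains every
$\eta$ with $\eta,\eta'\in L_2$.

\begin{lemma}\label{commute}
If $\si$ is translation bounded and $\kappa$ is a Schwartz function,
then $(\nu*\kappa)/w-\si*\kappa\in\A$.
\end{lemma}

\begin{proof}
The function is
$\int\kappa(\la-\mu)\big(w(\mu)/w(\la)-1\big)\,\si(d\mu)$. The numbers
$o_k=\int_k^{k+1}|w'/w|$ are square summable. By \eqref{ratio}, on
$[k,k+1]$ our function is bounded by
$\sum_lc_l\sum_{|j|\le|l|}o_{k+j}$ with rapidly decreasing $c_l$. This
is square summable in $k$.
\end{proof}

\begin{lemma}\label{replace}
Let $F$ be locally square integrable on $(-T,T)$, $0<T\le\infty$, and
let $\rho$ be a smoothing kernel with spectrum in $(-T,T)$. Then
$w_1=\nu*\rho$ belongs to $\W_n$ and is comparable to $w$. Replacing
$w$ by $w_1$ affects neither \eqref{FT} (for any length) nor
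\eqref{ent}.
\end{lemma}

\begin{proof}
The functions $\si*\rho-1$ and $\si*\rho'$ belong to $L_2$ and have
compact spectrum, so they belong to $\A$. In particular $\si$ is
translation bounded. By Lemma \ref{commute}, $\eta=w_1/w-1\in\A$, and
\[
\eta'=(\nu*\rho')/w-(1+\eta)w'/w\in L_2\,.
\]
The function $1+\eta$ is positive, continuous, and tends to $1$. So
$w_1$ is comparable to $w$, and $\ln(1+\eta)$ is in $L_2$ together with
its derivative. Thus $w_1\in\W_n$.

Put $\si_1=\nu/w_1$; then $\si-\si_1=\eta\si_1$. The total variations
of this measure on the intervals $[k,k+1]$ are square summable. Its
convolution with any Schwartz function is therefore in $L_2$, so its
inverse Fourier transform is locally square integrable on $\R$. This
settles \eqref{FT}.

The function $\psi(x)=x-1-\ln x$ satisfies
$\psi(xy)=\psi(x)+\psi(y)+(x-1)(y-1)$. Hence
$\psi(xy)\le C\big(\psi(x)+(y-1)^2\big)$ for all $x>0$ and all $y$ in
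a compact subset of $(0,\infty)$. Taking $y=(1+\eta)^{\pm1}$ settles
\eqref{ent}.
\end{proof}

In the rest of this section $w\in\W_n$ has spectrum in $[-\eps,\eps]$,
$\si$ is translation bounded, and $h$ is the outer function with
$|h|^2=w$. We write $\Pi_X$ for the orthogonal projection onto
$X\subset L_2(\R)$, and $\equiv$ for equality modulo HS operators.

\begin{lemma}\label{close}
For $0<T<\infty$, the space $E_T=\{\bar h\hat f:f\in H_w(0,T)\}$ is
contained in $\PW(-\eps,T)$, and $\Pi_{E_T}\equiv\Pi_{\PW(0,T)}$.
Consequently, an operator or a form bounded on $\PW(-\eps,T)$ is HS on
$E_T$ if and only if it is HS on $\PW(0,T)$.
\end{lemma}

\begin{proof}
We use the following fact: if $\Pi_X\Pi_Y\equiv0$, then
$\Pi_{X+Y}\equiv\Pi_X+\Pi_Y$. Indeed, $X+Y$ is closed, the operator
$S=\Pi_X+\Pi_Y$ is invertible on $X+Y$ and vanishes on its complement,
and $S^2-S\equiv0$.

The map $f\mapsto\bar h\hat f$ is unitary from $H_w(\R)$ onto
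$L_2(\R)$. By \eqref{past} it sends $H_w(-\infty,x)$ to
$\PW(-\infty,x)$ for each $x$. Let $M$ be the image of $H_w(0,\infty)$;
then $E_T=M\cap\PW(-\infty,T)$. The assumption on the spectrum gives
$M\perp\PW(-\infty,-\eps)$, which proves the inclusion.

By Lemma \ref{split}(b) and the fact above,
$\Pi_M+\Pi_{\PW(-\infty,0)}\equiv1$; that is,
$\Pi_{M^\perp}\equiv\Pi_{\PW(-\infty,0)}$. So the fact applies also to
$M^\perp$ and $\PW(T,\infty)$, whose sum is $E_T^\perp$. It gives
$1-\Pi_{E_T}\equiv\Pi_{\PW(-\infty,0)}+\Pi_{\PW(T,\infty)}$.
\end{proof}

\begin{proposition}\label{compare}
Let $I$ be an interval of length $T<\infty$.

(a) The form $\Delta(f,g)=\ip fg_\nu-\ip fg_w$ is HS on $H_w(I)$ if and
only if \eqref{FT} holds.

(b) In that case $R:H_w(I)\to H_\nu(I)$ is onto and has a
finite-dimensional kernel. For every shorter interval $I'$, the map
$R:H_w(I')\to H_\nu(I')$ is an isomorphism.
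\end{proposition}

\begin{proof}
(a) We may take $I=(0,T)$. By Lemma \ref{close}, $\bar h\hat f$ and
$\bar h\hat g$ have continuous versions $\Phi,\Psi$. The identity
$\Phi\bar\Psi=w\hat f\,\overline{\hat g}$ holds everywhere, by
continuity, so
\[
\Delta(f,g)=\int\Phi\bar\Psi\,d(\si-\mes)\,.
\]
The right-hand side is a bounded form on $\PW(-\eps,T)$, by
\eqref{upper} for the weight $1$. So $\Delta$ is HS if and only if
this form is HS on $\PW(0,T)$. As a form on $L_2(0,T)$ it has the
distribution kernel $2\pi F(s-t)$, which belongs to $L_2((0,T)^2)$
exactly when \eqref{FT} holds.

(b) Since $R^*R-1$ is compact, $R$ has closed range and
finite-dimensional kernel. The range is also dense. The same is true
for $I'$, which we may place inside $I$. If $0\ne f\in H_w(I')$ and
$Rf=0$, then infinitely many translates of $f$ belong to the kernel in
$H_w(I)$. They are linearly independent, a contradiction.
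\end{proof}

\section{Off-white noises on intervals}

Together with Proposition \ref{half}, the following theorem covers all
pairs $(a,b)$.

\begin{theorem}\label{main}
Let $\nu\ne0$ be any spectral measure.

(a) Let $a,b<\infty$ and $T=a+b$. The pair $(a,b)$ is admissible if and
only if there are $n\ge0$ and $w\in\W_n$ such that \eqref{FT} holds and
the space
\[
K=\{f\in H_w(-a,b):\hat f=0\text{ on }\supp\nu\}
\]
contains no $f\ne0$ with $f^{(j)}(0)=0$ for all $0\le j<n$. The defect
equals $n-\dim K$.

(b) Let exactly one of $a,b$ be infinite. The pair $(a,b)$ is
admissible if and only if there are $n\ge0$ and $w\in\W_n$ such that
\[
\int\Big(\frac Ww-1-\ln\frac Ww\Big)\,d\la+\int\frac{d\nu_s}w<\infty\,.
\]
The defect equals $n$.

In both cases, if the condition holds for some $w$, then it holds for
$w=\nu*\rho$, where $\rho$ is any smoothing kernel with spectrum in
$(-a-b,a+b)$. In particular, $n$ is determined by $\nu$.
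\end{theorem}

The last paragraph follows from Lemmas \ref{replace} and
\ref{split}(a), since comparable weights define the same space $K$.

\begin{proof}[Proof of (a)]
Let $(a,b)$ be admissible, and take $w=\nu*\rho\in\W_n$ from
Proposition \ref{smooth}. We prove \eqref{FT}. Lemma \ref{commute}
gives $\si*\rho-1\in L_2$, so $F$ is square integrable near $0$. Divide
$(-a,b)$ into equal intervals $I_1,\dots,I_N$ of a small length
$\delta\le\min(a,b)$. By Proposition \ref{compare}(a), $\Delta$ is HS
on each $H_w(I_k)$.

For $k<l$, the gap between $I_k$ and $I_l$ is at most
$(a-\delta)+(b-\delta)$. So a single translation moves $I_k$ into
$(-a,0)$ and $I_l$ into $(0,b)$. By admissibility and \eqref{upper},
$\ip\cdot\cdot_\nu$ is HS on $H_w(I_k)\times H_w(I_l)$. So is
$\ip\cdot\cdot_w$, by Lemma \ref{split}(b). By the same lemma, the
spaces $H_w(I_k)$ form a topological direct sum of finite codimension
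in $H_w(-a,b)$. The form $\Delta$ is bounded on $H_w(-a,b)$ and HS on
this sum; hence it is HS, and \eqref{FT} follows.

It remains to decide admissibility when \eqref{FT} holds. By Lemma
\ref{replace} we may assume that $w$ is a smoothing of $\nu$.
By Proposition \ref{compare}(b), $R$ maps $H_w(-a,0)$ and $H_w(0,b)$
isomorphically onto $H_\nu(-a,0)$ and $H_\nu(0,b)$. The form
$\ip\cdot\cdot_\nu=\ip\cdot\cdot_w+\Delta$ is HS on their product. So
$(a,b)$ is admissible if and only if the two images intersect
trivially, that is,
\[
K\cap\big(H_w(-a,0)\oplus H_w(0,b)\big)=\{0\}\,.
\]
By Lemma \ref{split}(b) this is the stated condition. Finally,
$H_\nu(-a,b)$ is isomorphic to $H_w(-a,b)/K$, so the defect is
$n-\dim K$.
\end{proof}

\begin{proof}[Proof of (b)]
By symmetry let $a=\infty$. Each side of the equivalence implies
\eqref{szego}, and implies that $w=\nu*\rho$ belongs to some $\W_n$ and
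satisfies \eqref{FT} for all $T$. For admissibility this follows from
the Szeg\H o-Kolmogorov-Krein theorem and part (a); for \eqref{ent},
from the remark after it and Lemma \ref{replace}. We may therefore
assume these properties and work with this $w$. Then
$\si*\rho-1\in L_2$, and $R$ is an isomorphism on every bounded
interval.

First, we find when the projection from $H_\nu(0,b)$ to
$H_\nu(-\infty,0)$ is HS. Let $g$ be the outer function with $|g|^2=V$,
so that $|hg|^2=W$. Define
\[
\Gamma\Phi=\big(\Pi_{\PW(-\infty,0)}(\bar g\Phi),\,\Phi\big)
\in L_2(\R)\oplus L_2(\si_s)\,.
\]
This operator is bounded on $\PW(-\eps,b)$, because $\si$ is
translation bounded. By \eqref{past}, for $f\in H_w(0,b)$ the
projection of $Rf$ to $H_\nu(-\infty,0)$ has norm $\|\Gamma\Phi\|$,
where $\Phi$ is the continuous version of $\bar h\hat f$. By Lemma
\ref{close}, the projection is HS if and only if $u\mapsto\Gamma\hat u$
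is HS on $L_2(0,b)$.

Translating $u$ to the right does not increase $\|\Gamma\hat u\|$.
Summing over the intervals $(kb,(k+1)b)$ we see that the operators
$S_\theta u=\Gamma\,\widehat{e^{-\theta t}u}$, $\theta>0$, are bounded
on $L_2(0,\infty)$, and that our condition holds if and only if $S_1$
is HS. Apply Plancherel's theorem to the functions
$e^{-t/2}S_{1/2}^*e_l$, for an orthonormal basis $(e_l)$. It gives
\[
\|S_1\|_{HS}^2=\frac1{2\pi}\int\|\Gamma k_x\|^2\,dx\,,\qquad
k_x(\la)=\frac1{1-i(\la-x)}\,.
\]
The function $k_x$ is a multiple of the reproducing kernel of
$\PW(0,\infty)$ at $x+i$. So the projection of $\bar gk_x$ to
$\PW(0,\infty)$ is $\overline{g(x+i)}\,k_x$. With
$P(x)=1/(\pi(1+x^2))$ we get $\|\Gamma k_x\|^2=\pi\big(A(x)-B(x)\big)$,
where
\[
A=P*\si\,,\qquad B(x)=|g(x+i)|^2=\exp(P*\ln V)(x)\,.
\]
Here $0<B\le A\le C$. Thus the projection is HS if and only if
$A-B\in L_1$.

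Second, we compare this with \eqref{ent}. By Tonelli's theorem,
\[
\Ent(\si)=\int(A-1-\ln B)\,dx=\int(A-B)\,dx+\int(B-1-\ln B)\,dx\,.
\]
Both integrands on the right are nonnegative, so \eqref{ent} implies
$A-B\in L_1$. Conversely, let $A-B\in L_1$. We have
\[
A(x)-B(x)=\int|g(\la)-g(x+i)|^2P(x-\la)\,d\la+(P*\si_s)(x)\,.
\]
Since $\rho\le CP$, it follows that
\[
|\si*\rho-B|\le C\big(A-B+\sqrt{B(A-B)}\,\big)\le C\sqrt{A-B}\,.
\]
Therefore $B-1\in L_2$. The function $g$ is bounded in the half-plane
$\operatorname{Im}z\ge1/2$, so $B$ is Lipschitz and tends to $1$ at
infinity. Being positive, it is bounded away from $0$. Hence
$B-1-\ln B\le C(B-1)^2$, and \eqref{ent} holds.

Third, assuming the projection to be HS, we find the intersection and
the defect. We claim that
\begin{equation}\label{support}
f\in H_w(-1,b)\,,\ Rf\in H_\nu(-\infty,0)\quad\text{imply}\quad
f\in H_w(-1,0)\,.
\end{equation}
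Let $Z=\{f\in H_w(-1-b,b):Rf\in H_\nu(-\infty,0)\}$. By compactness of
the projection, $Z\cap H_w(0,b)$ is finite-dimensional. So, by Lemma
\ref{split}(b), $H_w(-1-b,0)$ has finite codimension in $Z$. Suppose
$f$ satisfies the hypothesis of \eqref{support} and
$s=\max\supp f>0$. The translates $f(\cdot+x)$, $0\le x<s$, belong to
$Z$. Their supports have distinct positive right endpoints, so they are
linearly independent modulo $H_w(-1-b,0)$. This contradiction proves
\eqref{support}.

It follows that $H_\nu(-\infty,0)\cap H_\nu(0,b)=\{0\}$, so the pair is
admissible. Now write $H_w(-1,b)=H_w(-1,0)\oplus H_w(0,b)\oplus Y$ with
$\dim Y=n$. The sum $H_\nu(-\infty,0)+H_\nu(0,b)+RY$ is closed and dense
in $H_\nu(-\infty,b)$, and it is direct by \eqref{support}. So the
defect is $n$.
\end{proof}

Let $T_*\in[0,\infty]$ be the supremum of those $T$ for which
\eqref{FT} holds with some reference density. By Theorem \ref{main}(a)
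and Proposition \ref{compare}(b), every pair with $a+b<T_*$ is
admissible, with defect $n$, and no pair with $a+b>T_*$ is admissible.
The space $K$ matters only when $a+b=T_*$.

\begin{corollary}\label{all}
For each $n\ge0$ the following conditions are equivalent.

(a) Every finite pair $(a,b)$ is admissible, with defect $n$.

(b) For some $w\in\W_n$, the distribution $F$ is locally square
integrable on $\R$.

(c) For some $w\in\W_n$, the Gaussian processes with spectral measures
$\nu$ and $w\mes$ have equivalent laws on every bounded interval.

(d) $\nu*\rho\in\W_n$ for every smoothing kernel $\rho$.
\end{corollary}

For $n=0$, condition (a) says that
$H_\nu(-a,b)=H_\nu(-a,0)\oplus H_\nu(0,b)$ in the FHS sense for all
finite $a,b$, and $w$ in (c) describes an off-white noise in the sense
of \cite{Ts2}.

\begin{proof}
Theorem \ref{main}(a), with a fixed $w=\nu*\rho$ and large $T$, shows
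that (a) implies (b). Given (b), Lemma \ref{replace} yields (d). Also,
for $w=\nu*\rho$, Proposition \ref{compare} shows that $R$ is
invertible and $R^*R-1$ is HS on every bounded interval. By the
Feldman-H\'ajek theorem \cite{Fe1} this is (c). Equivalent laws have the
same admissible pairs and defects, so (c) implies (a) by Lemma
\ref{split}(b).

Assume (d), and let $w=\nu*\rho$, $w_1=\nu*\rho_1$ be two smoothings.
Lemma \ref{commute}, applied to the measures $w\mes$ and $w_1\mes$,
shows that $(w*\rho_1)/w-1$ and $(w_1*\rho)/w_1-1$ belong to $\A$.
Since $w*\rho_1=w_1*\rho>0$, we get $w_1/w-1\in\A$. The same lemma,
applied to $\nu$, now gives $(\nu/w)*\rho_1-1\in L_2$. Taking
$\rho_1(\la)=N\rho(N\la)$ with arbitrarily large $N$ we obtain (b).
\end{proof}

\begin{example}
The three criteria are different; take $w=1$ throughout. For
$\nu=\mes+\delta_0$ every pair except $(\infty,\infty)$ is admissible.
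For the density $\One_{|\la|>1}$ exactly the finite pairs are
admissible. The same holds for the purely atomic measure
\[
\nu=\sum_{k\ge1}\big(\sqrt k-\sqrt{k-1}\,\big)
\big(\delta_{\sqrt k}+\delta_{-\sqrt k}\big)\,,
\]
since $\nu-\mes$ is the derivative of a function in $L_2$.
\end{example}

\begin{example}
Let $\nu=\sum_{k\in\Z}\delta_k$ and $w=1$. Then
$F=\sum_{l\ne0}\delta_{2\pi l}$, and $(a,b)$ is admissible if and only
if $a+b\le2\pi$. If the atom at $0$ is removed, $F$ changes by a
constant, but for $a+b=2\pi$ the space $K$ contains $\One_{(-a,b)}$.
The condition becomes $a+b<2\pi$.
\end{example}

\begin{example}
Let $\nu=\sum_{k\ne\pm1}(1+k^2)\delta_k$ and $w=1+\la^2$, so that $n=1$
and $T_*=2\pi$. For $a+b=2\pi$ the space $K$ is spanned by
$\One_{(-a,b)}(t)\sin(t+a)$. The pair is admissible, with defect $0$,
unless $a=b=\pi$, when it is not admissible. Thus at the critical
length the position of the cut can matter.
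\end{example}

\begin{example}
Let $\nu$ have the density $|\la|^\alpha$, $\alpha>-1$. Then $\nu*\rho$
is asymptotic to $|\la|^\alpha$. So no pair, however small, is
admissible unless $\alpha\in\{0,2,4,\dots\}$ (for fractional noises
compare \cite{NS}). If $\alpha=2n$, all pairs are admissible. The defect
is $0$ for two half-lines, and $n$ in all other cases.
\end{example}

\end{document}
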